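\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Existence and compactness results for the Hessian mean field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the mean field equation for the $k$-Hessian operator in dimension $n=2k\ge4$,
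$$S_k(D^2u)=\rho\,\frac{he^{-u}}{\int_\Om he^{-u}\,dx}\quad\text{in }\Om,\qquad u=0\quad\text{on }\pO,$$
where $\Om$ is uniformly $(k-1)$-convex, $h$ is smooth and positive and $\rho>0$.

We show that solutions can blow up only at interior points, each of which carries the same explicit mass $\rho_*$. If $\Om$ has non-trivial $\Z_2$-homology, we find a smooth solution for every $\rho$ which is not a multiple of $\rho_*$. Existence follows from a min-max scheme for the free energy and an improved Moser--Trudinger inequality in dual form. Compactness follows from local Poho\v zaev identities which need no pointwise bounds on second derivatives.
\end{abstract}

\section{Introduction}

Let $k\ge2$, $n=2k$, and let $\Om\subset\R^n$ be a smooth bounded domain. We consider the problem
\begin{equation}\label{eq}
S_k(D^2u)=\rho\,\frac{he^{-u}}{\int_\Om he^{-u}\,dx}\quad\text{in }\Om,\qquad\qquad u=0\quad\text{on }\pO,
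\end{equation}
where $\rho>0$, $h\in C^\infty(\bO)$ is positive, and $S_l(A)$ is the $l$-th elementary symmetric function of the eigenvalues of a symmetric matrix $A$. The equation is elliptic on \emph{$k$-convex} functions, those whose Hessian lies in the closure of
$$\Gamma_k:=\{A:\ S_1(A)>0,\dots,S_k(A)>0\}.$$
By a solution we always mean a $k$-convex solution in $C^\infty(\bO)$. As in the work of Caffarelli, Nirenberg and Spruck \cite{cns}, we assume throughout that $\Om$ is \emph{uniformly $(k-1)$-convex}: the elementary symmetric functions $H_1,\dots,H_{k-1}$ of the principal curvatures of $\pO$ are positive.

Problem \eqref{eq} is the Euler--Lagrange equation of
\begin{equation}\label{J}
J_\rho(u):=I(u)-\rho\log\int_\Om he^{-u}\,dx,\qquad\qquad I(u):=\frac1{k+1}\int_\Om(-u)S_k(D^2u)\,dx.
\end{equation}
When $n=2k$ the energy $I$ is invariant under dilations. By the Moser--Trudinger inequality of Tian and Wang \cite{tw}, $J_\rho$ is bounded from below on $k$-convex functions as long as $\rho$ does not exceed
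\begin{equation}\label{rhostar}
\rho_*:=c_k(n+2)^k,\qquad\qquad c_k:=\frac1k\binom{n-1}{k-1}|\mathbb S^{n-1}|.
\end{equation}
For $\rho>\rho_*$ it is unbounded from below, and one has to look for saddle points.

Let us recall what happens for $k=1$, when $\rho_*=8\pi$ and \eqref{eq} is the mean field equation of planar vortices \cite{clmp}. The blow-up analysis of \cite{ns,bm,ls} gives compactness for $\rho\notin8\pi\N$. On domains which are not simply connected, solutions were found by Ding, Jost, Li and Wang \cite{djlw} for $\rho\in(8\pi,16\pi)$, and by Chen and Lin \cite{cl} for all $\rho\notin8\pi\N$. A variational approach to the whole range was developed on closed manifolds in \cite{dm,dj}. It compares low sub-levels with the spaces of barycenters used by Bahri and Coron \cite{bc}. The theory was extended to the $n$-Laplacian by Esposito and Morlando \cite{em}, and recently to its singular version in \cite{atw,ahwz}.

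Much less is known for $k\ge2$. The variational theory of Hessian equations \cite{w94,cw,tw} produces minimizers and mountain pass solutions. The equation $S_k(D^2u)=\lambda e^{-u}$ was studied by bifurcation in \cite{ja} and, for radial functions, in \cite{js}. For the related complex Monge--Amp\`ere equation we refer to \cite{bb,dwz}. To our knowledge, neither existence for a prescribed $\rho>\rho_*$ nor quantization of the blow-up mass was known for \eqref{eq}. Our first result settles the existence problem for all non-resonant masses.

\begin{theorem}\label{ex}
Suppose that $H_d(\Om;\Z_2)\ne0$ for some $d\ge1$. Then \eqref{eq} has a solution for every $\rho\in(0,+\infty)\setminus\rho_*\N$.
\end{theorem}

\begin{remark}
A thin tubular neighborhood of a closed connected submanifold of $\R^{2k}$ of dimension $d\in\{1,\dots,k\}$ satisfies all the assumptions, since at least $k-1$ of its principal curvatures are large and the others stay bounded. No claim is made for $\rho\in\rho_*\N$.
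\end{remark}

The exceptional values come from the following compactness result, which holds regardless of the topology of $\Om$.

\begin{theorem}\label{comp}
Let $u_m$ solve \eqref{eq} with $\rho=\rho_m\to\rho_\infty\in(0,+\infty)$. Then, along a subsequence, one of the following holds.
\begin{itemize}
\item (Compactness) $u_m$ converges in $C^\infty(\bO)$ to a solution with $\rho=\rho_\infty$.
\item (Blow-up) There is a finite non-empty set $\cS\subset\Om$ such that $u_m$ is bounded in $C^1$ on compact subsets of $\bO\setminus\cS$ and
$$S_k(D^2u_m)\,dx\rightharpoonup\rho_*\sum_{p\in\cS}\delta_p$$
as measures on $\bO$. In particular, $\rho_\infty\in\rho_*\N$.
\end{itemize}
\end{theorem}

Some assumption on the domain is needed in Theorem \ref{ex}. The next statement is a direct consequence of the Poho\v zaev identity of Tso \cite{tso}, and we include it for comparison.

\begin{proposition}\label{nonex}
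Let $h\equiv1$ and suppose $x\cdot\nu>0$ on $\pO$, where $\nu$ is the outer normal. If \eqref{eq} has a solution, then
$$\rho<\frac{(n+2)^k}{k}\int_{\pO}\frac{H_{k-1}}{(x\cdot\nu)^k}.$$
On a ball centered at the origin the right-hand side equals $\rho_*$.
\end{proposition}

The usual proofs of improved Moser--Trudinger inequalities, which go back to \cite{chenli}, multiply $u$ by cut-off functions, and the usual deformations follow a gradient flow in a linear space. Neither operation preserves $k$-convexity. We therefore work with the free energy of the density $S_k(D^2u)/\rho$, as is done in \cite{clmp} for $k=1$ and in \cite{be} in K\"ahler geometry. Densities can be cut freely. They can also be deformed by a map analogous to the Ricci iteration of \cite{ru}. This yields continuous limits, which we prove to be smooth by comparison with an auxiliary non-local problem.

In the blow-up analysis there is no Green representation formula and no Kelvin transform, and the equation degenerates away from $\cS$. We show that the Poho\v zaev integral is nevertheless continuous under uniform convergence with bounded gradients on an annulus. Blow-up on $\pO$ is excluded by means of $k$-convex peak functions.

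Section \ref{s:prel} collects notation and known estimates. Section \ref{s:top} deals with the space of barycenters, and Section \ref{s:test} maps it into low sub-levels. In Section \ref{s:impr} we prove the improved inequality and construct a map in the opposite direction. Theorem \ref{ex} is deduced in Section \ref{s:ex}. Section \ref{s:comp}, which relies only on Section \ref{s:prel}, contains the proofs of Theorem \ref{comp} and Proposition \ref{nonex}.

\section{Notation and preliminaries}\label{s:prel}

\subsection{Notation}

We write $S_l[v]:=S_l(D^2v)$, $S_l^{ij}(A):=\partial S_l/\partial A_{ij}$ and $S^{ij}[v]:=S_k^{ij}(D^2v)$, and we set $S_0=H_0=1$. In differential expressions, subscripts $i,j,l$ on a function denote derivatives and repeated indices are summed. Integrals with no specified domain are over $\Om$, and $\|\cdot\|_p$ is the norm of $L^p(\Om)$. Functions on $\Om$ are extended by zero when needed. We put
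$$\cK:=\{v\in C^\infty(\bO):\ v\text{ is $k$-convex},\ v|_{\pO}=0\},\qquad \cA:=\Big\{f\in C^\infty(\bO):\ f>0,\ \int f=1\Big\}.$$
Functions in $\cK$ are subharmonic, hence non-positive. The convex set $\cA$ carries the uniform topology, and spaces of measures carry the weak topology. We denote by $\eta_\e$ a standard radial mollifier supported in $\overline B_\e(0)$. The constant $C$ may change from line to line.

\subsection{The Hessian operator and a priori estimates}

The following facts can be found in \cite{cns,w09}. The cone $\overline\Gamma_k$ is convex and contains all non-negative matrices. The function $S_k^{1/k}$ is concave, hence superadditive, on $\overline\Gamma_k$, and it vanishes on $\partial\Gamma_k$. For $A,B\in\overline\Gamma_k$ and $l\le k$, the matrix $(S_l^{ij}(A))$ is non-negative with trace $(n-l+1)S_{l-1}(A)$, and
\begin{equation}\label{garding}
S_k^{ij}(A)B_{ij}\ge0.
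\end{equation}
For smooth $v$ one has $\partial_i\big(S_l^{ij}(D^2v)\big)=0$ and $S_l^{ij}(D^2v)v_{ij}=lS_l[v]$. If $v\in\cK$, then $S_l^{ij}(D^2v)v_j\nu_i=H_{l-1}|\nabla v|^l$ on $\pO$, so that
\begin{equation}\label{flux}
l\int S_l[v]=\int_{\pO}H_{l-1}|\nabla v|^l.
\end{equation}
In particular, a radial $k$-convex function satisfies
\begin{equation}\label{radial}
\int_{B_r}S_k[v]=c_k\,(rv'(r))^k.
\end{equation}
The comparison principle holds: if $v,w$ are $k$-convex on a bounded open set, $S_k[v]\ge S_k[w]$ and $v\le w$ on the boundary, then $v\le w$.

Since $n=2k$, the matrix $A=\mathrm{Id}-2\xi\otimes\xi$ with $|\xi|=1$ lies on $\partial\Gamma_k$, and $S_k^{ij}(A)$ is a positive multiple of $\delta_{ij}+(n-2)\xi_i\xi_j$. Hence $\log|x|$ is $k$-convex away from the origin, and by \eqref{garding} the operator
\begin{equation}\label{L}
L:=\Delta+(n-2)\frac{x_ix_j}{|x|^2}\partial_{ij}\qquad\text{satisfies}\qquad L\log|x|=0,\qquad Lv\ge0\ \text{ for $k$-convex }v.
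\end{equation}

\begin{theorem}[\cite{cns}; see \cite{gu,w94} for right-hand sides depending on $v$]\label{t:cns}\
\begin{itemize}
\item[(i)] For every positive $f\in C^{2,\alpha}(\bO)$, $0<\alpha<1$, there is a unique $k$-convex $Tf\in C^{4,\alpha}(\bO)$ with $S_k[Tf]=f$ and $Tf|_{\pO}=0$. Its norm is bounded in terms of $\|f\|_{C^{2,\alpha}}$ and $\min f$. If $f$ is smooth, so is $Tf$.
\item[(ii)] Let $v\in\cK$ solve $S_k[v]=\psi(x,v)$, with $\psi$ smooth and positive and $|v|\le M$. Then each $C^q(\bO)$ norm of $v$ is bounded in terms of $q$, $\Om$, $M$, a positive lower bound for $\psi$, and bounds for $\psi$ and finitely many of its derivatives on $\bO\times[-M,M]$.
\end{itemize}
\end{theorem}

No monotonicity of $\psi$ is needed in (ii), since the bound on $|v|$ is assumed. We will write $w_0:=T1$.

\begin{theorem}[\cite{cw}]\label{t:grad}
Let $v\in C^\infty(\overline B_1)$ be $k$-convex and solve $S_k[v]=\psi(x,v)>0$. If $|v|\le M$ and $\|\psi^{1/k}\|_{C^1(\overline B_1\times[-M,M])}\le M$, then $|\nabla v(0)|\le C(n,M)$.
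\end{theorem}

For $f\ge0$ define the Wolff potential
$$W^Rf(x):=\int_0^R\Big(\int_{B_t(x)}f\Big)^{1/k}\frac{dt}t,\qquad\qquad Wf:=W^{2\operatorname{diam}\Om}f.$$

\begin{theorem}[\cite{la}; \cite{pv}, Section 7]\label{t:wolff}
If $v\le0$ is smooth and $k$-convex in $B_{3R}(x)$, then
\begin{equation}\label{wloc}
-v(x)\le C\,W^{2R}(S_k[v])(x)+C\inf_{B_R(x)}(-v),
\end{equation}
with $C=C(n)$. Moreover, there is $C_0$ such that every $v\in\cK$ satisfies
\begin{equation}\label{wglob}
-v\le C_0\,W(S_k[v])\qquad\text{in }\Om.
\end{equation}
\end{theorem}

By H\"older's inequality, \eqref{wglob} implies
\begin{equation}\label{linf}
\|Tf\|_\infty\le C\|f\|_2^{1/k}.
\end{equation}
We will need the following Lipschitz property of $T$.

\begin{lemma}\label{stab}
If $f,g\in C^\infty(\bO)$ take values in $[\Lambda^{-1},\Lambda]$, then
$$\|Tf-Tg\|_\infty+\|\nabla(Tf-Tg)\|_1\le C_\Lambda\|f-g\|_n.$$
\end{lemma}

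\begin{proof}
Put $w:=Tf-Tg$ and take a smooth $\varphi>|f^{1/k}-g^{1/k}|^k$. By superadditivity $S_k[Tf+T\varphi]\ge g$, so $Tf+T\varphi\le Tg$. Exchanging $f$ and $g$ and using \eqref{linf}, we get $\|w\|_\infty\le C\|\varphi\|_2^{1/k}$. Letting $\varphi\to|f^{1/k}-g^{1/k}|^k$ uniformly gives the bound on $\|w\|_\infty$.

Next, let $A\in\Gamma_k$ and $|\xi|=1$. The matrix $A-s\,\xi\otimes\xi$ reaches $\partial\Gamma_k$ at some $s\le\operatorname{tr}A$, and $S_k(A-s\,\xi\otimes\xi)=S_k(A)-sS_k^{ij}(A)\xi_i\xi_j$. Therefore
$$S_k^{ij}(A)\xi_i\xi_j\ge\frac{S_k(A)}{\operatorname{tr}A}.$$
The functions $v^t:=Tg+tw$, $t\in[0,1]$, satisfy $S_k[v^t]\ge\Lambda^{-1}$ and $\Lambda^{1/k}w_0\le v^t\le0$. The latter gives $\int\Delta v^t=\int_{\pO}|\nabla v^t|\le C_\Lambda$. Hence
$$\|\nabla w\|_1^2\le\int\Delta v^t\int\frac{|\nabla w|^2}{\Delta v^t}\le C_\Lambda\int S^{ij}[v^t]w_iw_j.$$
Integrating in $t$ and by parts, we conclude that $\|\nabla w\|_1^2\le C_\Lambda\int w(g-f)\le C_\Lambda\|f-g\|_n^2$.
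\end{proof}

\subsection{The Moser--Trudinger inequality and the free energy}

\begin{theorem}[\cite{tw}]\label{t:mt}
There is $C$ such that every $v\in\cK\setminus\{0\}$ satisfies
$$\int\exp\bigg(nc_k^{1/k}\Big(\frac{|v|}{\|v\|}\Big)^{\frac{k+1}k}\bigg)\le C,\qquad\qquad\|v\|^{k+1}:=\int(-v)S_k[v].$$
\end{theorem}

Since $\frac{k+1}k\,n=n+2$, Young's inequality turns this into
\begin{equation}\label{mt}
\log\int e^{-v}\le\frac{I(v)}{\rho_*}+C\qquad\text{for all }v\in\cK.
\end{equation}
For bounded $f\ge0$ define
$$E(f):=\sup_{v\in\cK}\Big(\int(-v)f-I(v)\Big),\qquad\qquad\cH(f):=\int f\log^+f.$$
The functional $E$ is non-negative, monotone, convex and homogeneous of degree $1+\frac1k$. Along a segment $v^t=v+t\varphi$ in $\cK$ one has
$$\frac d{dt}I(v^t)=-\int\varphi\,S_k[v^t],\qquad\qquad\frac{d^2}{dt^2}I(v^t)=\int S^{ij}[v^t]\varphi_i\varphi_j\ge0.$$
So, if $f$ is smooth and positive, the supremum is attained at $Tf$ and
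\begin{equation}\label{ETf}
E(f)=\frac k{k+1}\int(-Tf)f=k\,I(Tf).
\end{equation}

\begin{lemma}\label{dual}
There is $C$ such that every bounded $f\ge0$ with $\|f\|_1\le2$ satisfies
$$\rho_*^{1/k}E(f)\le\|f\|_1^{1/k}\,\cH(f)+C.$$
\end{lemma}

\begin{proof}
If $\|f\|_1=1$, Jensen's inequality and \eqref{mt} give $\int(-v)f\le\int f\log f+I(v)/\rho_*+C$ for all $v\in\cK$. Thus $\rho_*^{1/k}E(f)=E(\rho_*f)/\rho_*\le\int f\log f+C$. In general, apply this to $f/\|f\|_1$ and use homogeneity.
\end{proof}

In place of $J_\rho$ we will use the \emph{free energy}
$$F_\rho(f):=\int f\log\frac fh-\rho^{1/k}E(f),\qquad f\in\cA.$$
It is continuous by Lemma \ref{stab} and \eqref{ETf}, and it is non-increasing in $\rho$. Its first term differs from $\cH(f)$ by a bounded quantity.

\section{The topology of the space of barycenters}\label{s:top}

For a compact space $X$ and $N\ge1$, the space of barycenters of order $N$ is
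$$X_N:=\Big\{\sum_{a=1}^Nt_a\delta_{x_a}:\ x_a\in X,\ t_a\ge0,\ \sum_{a=1}^Nt_a=1\Big\}.$$
The two lemmas of this section are known (see \cite{bc,dm,kk}); we recall the arguments.

\begin{lemma}\label{noncontr}
If $H_d(\Om;\Z_2)\ne0$ for some $d\ge1$, then $\bO_N$ is not contractible for any $N\ge1$.
\end{lemma}

\begin{proof}
For a connected finite complex $X$, the suspension of $X_N$ is homotopy equivalent to the reduced symmetric product $SP^N(\Sigma X)/SP^{N-1}(\Sigma X)$, by \cite{kk}. By Dold's theorem \cite{do}, the homology of the latter depends only on the integral homology of $X$. We may thus replace $\bO$ by a wedge $X$ of spheres and Moore spaces $\mathbb S^q\cup_pe^{q+1}$.

By assumption, one summand $Y$ is a sphere or a Moore space with $p$ even. It carries a fundamental cycle mod $2$, of dimension $D\ge1$. The set $Y_N\setminus Y_{N-1}$ is locally homeomorphic to $Y^N\times\R^{N-1}$, so it carries a locally finite fundamental cycle mod $2$. Since $Y_{N-1}$ has codimension $D+1\ge2$, we get $H_{N(D+1)-1}(Y_N;\Z_2)\ne0$. Finally, $Y_N$ is a retract of $X_N$.
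\end{proof}

Let $\mathcal M_{N,r}$ be the set of probability measures on $\bO$ which are supported in a union of $N$ closed balls of radius $2r$ with centers in $\bO$.

\begin{lemma}\label{retr}
For small $r>0$ there is a continuous retraction $\Pi:\mathcal M_{N,r}\to\bO_N$.
\end{lemma}

\begin{proof}
Identify $\bO$ with a finite polyhedron in a Euclidean space. The moments of degree at most $2N$ embed $\bO_N$ as a compact semialgebraic set, so $\bO_N$ is an absolute neighborhood retract. It is therefore a retract of a neighborhood in the space of probability measures on $\bO$. Every element of $\mathcal M_{N,r}$ has Wasserstein distance at most $2r$ from $\bO_N$.
\end{proof}

We fix a compact set $K\subset\Om$ which is a deformation retract of $\bO$. The inclusion $K_N\subset\bO_N$ is then a homotopy equivalence. In the next two sections we also fix $N\ge1$ and an interval
\begin{equation}\label{interval}
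[\rho',\rho'']\subset\big(N\rho_*,(N+1)\rho_*\big).
\end{equation}

\section{Construction of test functions}\label{s:test}

Let $d_0:=\min\{1,\operatorname{dist}(K,\pO)\}$. For $0<\e<d_0$ define the continuous map
$$\Phi^\e:K_N\to\cA,\qquad\qquad\Phi^\e(\zeta):=(1-\e)\,\zeta*\eta_\e+\frac\e{|\Om|}.$$

\begin{theorem}\label{test}
As $\e\to0$, $F_\rho(\Phi^\e(\zeta))\to-\infty$ uniformly for $\zeta\in K_N$ and $\rho\in[\rho',\rho'']$.
\end{theorem}

\begin{proof}
Write $\zeta=\sum t_a\delta_{x_a}$, $f:=\Phi^\e(\zeta)$ and $s_a:=(1-\e)t_a$. Since $f\le C\e^{-n}$, we have $\int f\log(f/h)\le n\log\frac1\e+C$.

On $B_{d_0}(x_a)$, compare $Tf$ with the radial solution of $S_k[w]=s_a\eta_\e(\cdot-x_a)+\e/|\Om|$ which vanishes on the boundary of the ball. By \eqref{radial}, $rw'(r)\ge(s_a/c_k)^{1/k}$ for $r\ge\e$. Hence
$$Tf\le w\le-\Big(\frac{s_a}{c_k}\Big)^{1/k}\log\frac{d_0}\e\qquad\text{on }B_\e(x_a).$$
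Now $\sum t_a^{1+1/k}\ge N^{-1/k}$ and $\frac k{k+1}c_k^{-1/k}=n\rho_*^{-1/k}$. So \eqref{ETf} gives
$$F_\rho(f)\le n\bigg(1-(1-\e)^{1+1/k}\Big(\frac{\rho'}{N\rho_*}\Big)^{1/k}\bigg)\log\frac1\e+C.$$
The claim follows because $\rho'>N\rho_*$.
\end{proof}

\section{Improved Moser--Trudinger inequalities}\label{s:impr}

We show that, in Lemma \ref{dual}, the total mass can be replaced by the largest mass contained in a small ball.

\begin{theorem}\label{impr}
For all $r,\e>0$ and $\theta\in(0,1]$ there is $C$ with the following property. If $f\in\cA$ satisfies $\int_{B_r(x)}f\le\theta$ for every $x\in\Om$, then
$$\rho_*^{1/k}E(f)\le(\theta^{1/k}+\e)\,\cH(f)+C.$$
\end{theorem}

\begin{proof}
Let $t,\kappa\in(0,1)$ be chosen later, and fix $s<r/\sqrt n$. Take $\chi\in C_c^\infty((0,s)^n)$ with $0\le\chi\le1$ and $\int_{\R^n}\chi\ge(1-\kappa)s^n$. For $y\in[0,s]^n$ and $a\in\Z^n$ set $\chi^{a,y}:=\chi(\cdot-y-sa)$. At each point, the average in $y$ of $1-\sum_a\chi^{a,y}$ is at most $\kappa$. We can therefore choose $y$ so that
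$$f^a:=\chi^{a,y}f,\qquad f':=\sum_af^a,\qquad f'':=f-f'$$
satisfy
$$\cH(f'')\le\kappa\,\cH(f),\qquad\qquad\sum_a\cH(f^a)\le\cH(f),\qquad\qquad\|f^a\|_1\le\theta.$$
We keep only the indices with $f^a\not\equiv0$. Their number is bounded, and the mutual distance of their supports is bounded from below, independently of $f$.

For small $\delta>0$ let $v^a:=T(f^a+\delta)$. By superadditivity and comparison, $\sum_av^a\le T\big(\sum_a(f^a+\delta)\big)$. Thus \eqref{ETf} gives
$$E(f')\le E\Big(\sum_a(f^a+\delta)\Big)\le\sum_aE(f^a+\delta)+\sum_{a\ne b}\int(-v^a)(f^b+\delta).$$
If $b\ne a$, then \eqref{wglob} shows that $-v^a\le C$ on the support of $f^b$, with $C$ independent of $f$ and $\delta$. Also $\delta\|v^a\|_1\to0$ as $\delta\to0$. Applying Lemma \ref{dual} and letting $\delta\to0$, we obtain
$$\rho_*^{1/k}E(f')\le\theta^{1/k}\cH(f)+C,\qquad\qquad\rho_*^{1/k}E(f'')\le\kappa\,\cH(f)+C.$$
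By convexity and homogeneity, $E(f)\le(1-t)^{-1/k}E(f')+t^{-1/k}E(f'')$. It remains to take first $t$ and then $\kappa$ small.
\end{proof}

Fix $r$ as in Lemma \ref{retr} and $\theta$ with $\frac1{N+1}<\theta<\frac{\rho_*}{\rho''}$. For $f\in\cA$ and $x\in\Om$ put
$$e_f(x):=\Big(\int_{B_r(x)}f-\theta\Big)^+,\qquad\qquad\cA':=\{f\in\cA:\ e_f\not\equiv0\}.$$
Since $\rho''\theta<\rho_*$, Theorem \ref{impr} has the following consequence.

\begin{corollary}\label{low}
There is $L_0>0$ such that, if $\rho\in[\rho',\rho'']$ and $F_\rho(f)<-L_0$, then $f\in\cA'$.
\end{corollary}

As $(N+1)\theta>1$, the set $\{e_f>0\}$ cannot contain $N+1$ points at mutual distance at least $2r$. It is therefore covered by $N$ balls of radius $2r$ centered in $\Om$. So we can define a continuous map
$$\Psi:\cA'\to\bO_N,\qquad\qquad\Psi(f):=\Pi(\omega_f),\qquad\omega_f:=\frac{e_f\,dx}{\int e_f}\in\mathcal M_{N,r}.$$

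\begin{lemma}\label{homo}
For small $\e$ we have $\Phi^\e(K_N)\subset\cA'$, and $\Psi\circ\Phi^\e$ is homotopic to the inclusion $K_N\subset\bO_N$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{test} and Corollary \ref{low}. Let $\e<\min\{r,\theta\}$ and $f=\Phi^\e(\zeta)$. If $e_f(x)>0$, then $x$ lies within distance $r+\e$ of the support of $\zeta$. Hence $(1-s)\omega_f+s\zeta\in\mathcal M_{N,r}$ for $s\in[0,1]$, and composing with $\Pi$ gives the homotopy.
\end{proof}

\section{Proof of Theorem \ref{ex}}\label{s:ex}

For fixed $\rho>0$ consider the continuous map
$$\cG:\cA\to\cA,\qquad\qquad\cG f:=\frac{he^{-u}}{\int he^{-u}},\quad\text{where }u=T(\rho f).$$
Its fixed points correspond to the solutions of \eqref{eq}. The next two lemmas play the roles of the gradient flow and of the Palais--Smale condition on bounded sets.

\begin{lemma}\label{descent}
For $f\in\cA$ and $t\in[0,1]$,
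$$F_\rho\big((1-t)f+t\,\cG f\big)\le F_\rho(f)-\frac t2\|f-\cG f\|_1^2.$$
\end{lemma}

\begin{proof}
Put $u:=T(\rho f)$, $g:=\cG f$ and $f^t:=(1-t)f+tg$. Using $u$ as a competitor in the definition of $E(\rho f^t)$, we find
$$\rho^{1/k}E(f^t)\ge\rho^{1/k}E(f)-t\int u(g-f).$$
By convexity of the entropy,
$$F_\rho(f^t)-F_\rho(f)\le t\int g\Big(\log\frac gh+u\Big)-t\int f\Big(\log\frac fh+u\Big)=-t\int f\log\frac fg,$$
where we used that $\log(g/h)+u$ is constant. Pinsker's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{ps}
Suppose that $f_m\in\cA$ satisfy $E(f_m)\le C$ and $F_\rho(f_m)-F_\rho(\cG^3f_m)\to0$. Then \eqref{eq} has a solution.
\end{lemma}

\begin{proof}
\emph{Step 1: a continuous limit.} By \eqref{ETf}, $I(T(\rho f_m))$ is bounded. Applying \eqref{mt} to $2T(\rho f_m)$, we see that $\cG f_m$ is bounded in $L^2$. By \eqref{linf}, both $g_m:=\cG^2f_m$ and $\cG g_m$ lie between two positive constants. Lemma \ref{descent} gives $g_m-\cG g_m\to0$ in $L^1$, hence in $L^n$.

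By Lemma \ref{stab}, $u_m:=T(\rho g_m)$ is bounded in $L^\infty\cap W^{1,1}$. Along a subsequence $u_m\to u$ in $L^1$, and therefore
$$\rho g_m\to\lambda he^{-u}\quad\text{in }L^n,\qquad\qquad\lambda:=\frac\rho{\int he^{-u}}.$$
By Lemma \ref{stab} again, $u_m\to u$ uniformly. So $u\in C(\bO)$ and $u|_{\pO}=0$.

\emph{Step 2: an auxiliary problem.} Let $\tau:\R\to\R$ be smooth, $1$-Lipschitz, constant near $\pm\infty$, and such that $\tau(s)=s$ for $|s|\le\|u\|_\infty$. We claim that, for each $\delta>0$, some $v\in\cK$ solves
\begin{equation}\label{aux}
S_k[v]=\lambda h\exp\big(-\tau(v-\eta_\delta*(v-u))\big).
\end{equation}
For $t\in[0,1]$ consider the map
$$v\mapsto T\Big(\lambda h\exp\big(-t\,\tau(v-\eta_\delta*(v-u))\big)\Big)$$
on $C^3(\bO)$. By Theorem \ref{t:cns}(i) this is a compact homotopy, and it is constant for $t=0$. Its fixed points are smooth by Schauder theory, and they are uniformly bounded because $\tau$ is. For a fixed point, $\eta_\delta*(v-u)$ is then bounded in every $C^q$ by constants independent of $v$ and $t$. Regarding this term as a given function of $x$, Theorem \ref{t:cns}(ii) bounds $v$ in $C^3(\bO)$. The Leray--Schauder theorem proves the claim.

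\emph{Step 3: $v=u$ for small $\delta$.} The right-hand side of \eqref{aux} lies between positive constants independent of $\delta$. Apply Lemma \ref{stab} to $S_k[v]$ and $\rho g_m$, and let $m\to\infty$. We find that $w:=v-u$, extended by zero, has finite total variation $V$ on $\R^n$, and
$$\|w\|_\infty+V\le C\,\|S_k[v]-\lambda he^{-u}\|_n.$$
The argument of $\tau$ in \eqref{aux} equals $u+w-\eta_\delta*w$, and $\tau(u)=u$. Since $\|w-\eta_\delta*w\|_1\le\delta V$, it follows that
$$\|w\|_\infty+V\le C\,\|w-\eta_\delta*w\|_n\le C(\delta V)^{1/n}\|w\|_\infty^{1-1/n}\le C\delta^{1/n}(\|w\|_\infty+V),$$
with $C$ independent of $\delta$. For small $\delta$ we get $w=0$. Thus $u\in\cK$, and \eqref{aux} reduces to \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
If $\rho<\rho_*$, Lemma \ref{dual} gives $F_\rho\ge(\rho_*^{1/k}-\rho^{1/k})E-C$. By Lemma \ref{descent}, any minimizing sequence then satisfies the assumptions of Lemma \ref{ps}.

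Now let $N\ge1$ and take an interval as in \eqref{interval}. Fix $\e$ so small that Lemma \ref{homo} applies and $F_\rho\circ\Phi^\e\le-L_0-1$ for all $\rho\in[\rho',\rho'']$. Let $\mathcal F$ be the set of continuous maps $\gamma$ from the cone over $K_N$ to $\cA$ which extend $\Phi^\e$. It is non-empty because $\cA$ is convex. Define
$$c(\rho):=\inf_{\gamma\in\mathcal F}\max F_\rho\circ\gamma.$$
We have $c(\rho)\ge-L_0$. Otherwise, by Corollary \ref{low}, some $\gamma$ would take values in $\cA'$, and $\Psi\circ\gamma$ would be a null-homotopy of $\Psi\circ\Phi^\e$. This contradicts Lemmas \ref{homo} and \ref{noncontr}.

We now use Struwe's monotonicity argument \cite{st}. The function $c$ is non-increasing, hence differentiable almost everywhere. Let $\rho\in(\rho',\rho'')$ be a point of differentiability, and suppose that \eqref{eq} has no solution. Take $\rho_m\uparrow\rho$ and put $\delta_m:=\rho^{1/k}-\rho_m^{1/k}$. There are $M$ and $\gamma_m\in\mathcal F$ such that
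$$F_\rho\circ\gamma_m\le F_{\rho_m}\circ\gamma_m\le c(\rho)+M\delta_m.$$
Since $F_{\rho_m}-F_\rho=\delta_mE$, we have $E\circ\gamma_m\le M+1$ wherever $F_\rho\circ\gamma_m\ge c(\rho)-\delta_m$. By Lemma \ref{ps}, there is $\beta>0$ with
$$F_\rho(\cG^3f)\le F_\rho(f)-\beta\qquad\text{whenever }E(f)\le M+1.$$

Let $s\mapsto D(s,f)$, $s\in[0,3]$, be the polygonal path through $f,\cG f,\cG^2f,\cG^3f$. By Lemma \ref{descent}, $F_\rho(D(s,f))\le F_\rho(f)$. Choose a continuous $s:\R\to[0,3]$ which vanishes below $c(\rho)-1$ and equals $3$ above $c(\rho)-\frac12$. Then $\tilde\gamma_m:=D\big(s(F_\rho\circ\gamma_m),\gamma_m\big)$ belongs to $\mathcal F$, and for large $m$
$$F_\rho\circ\tilde\gamma_m\le\max\{c(\rho)-\delta_m,\ c(\rho)+M\delta_m-\beta\}<c(\rho).$$
This is a contradiction.

So \eqref{eq} is solvable for almost every $\rho\in(N\rho_*,(N+1)\rho_*)$. By Theorem \ref{comp}, it is solvable for every $\rho$ in this interval.
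\end{proof}

\section{Proofs of the compactness and non-existence results}\label{s:comp}

\subsection{Poho\v zaev identities and proof of Proposition \ref{nonex}}

We begin with a localized form of the identity in \cite{tso}.

\begin{lemma}\label{poho}
For $v\in\cK$, $\chi\in C^\infty(\bO)$ and $l=1,\dots,n$,
$$(k+1)\int\chi v_lS_k[v]=\int_{\pO}\chi\nu_lH_{k-1}|\nabla v|^{k+1}-\int\Big(2v_lS^{ij}[v]v_i\chi_j+vv_lS^{ij}[v]\chi_{ij}+v\chi_lS_k[v]\Big).$$
\end{lemma}

\begin{proof}
Since $S^{ij}$ is divergence free and $S^{ij}v_{ijl}=\partial_lS_k$, we have
$$(k+1)v_lS_k=\partial_i(v_lS^{ij}v_j)-\partial_j(vS^{ij}v_{il})+\partial_l(vS_k).$$
Multiply by $\chi$ and integrate by parts. Then use $\int vS^{ij}v_{il}\chi_j=-\int v_lS^{ij}(v_i\chi_j+v\chi_{ij})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonex}]
Write the equation as $S_k[u]=\lambda e^{-u}$. Take $\chi=x_l$ in Lemma \ref{poho} and sum over $l$. The last integral becomes $(n-2k)\int uS_k[u]=0$, so
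$$\int_{\pO}(x\cdot\nu)H_{k-1}|\nabla u|^{k+1}=(k+1)\Big(n\rho-\lambda\int_{\pO}x\cdot\nu\Big)<k(n+2)\rho.$$
By \eqref{flux} and H\"older's inequality, $(k\rho)^{k+1}<(k(n+2)\rho)^k\int_{\pO}H_{k-1}(x\cdot\nu)^{-k}$.
\end{proof}

For the interior analysis, fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $\mathcal R:=\{\frac14\le|x|\le4\}$, and set
$$Q(v):=\int_{B_2}\chi\,S_k[v],\qquad\qquad P(v):=\int_{B_2}\chi\,(x\cdot\nabla v)\,S_k[v].$$
The next lemma shows that both quantities are determined, in a stable way, by the values of $v$ on $\mathcal R$. For $Q$ this is the usual weak continuity argument for Hessian measures, see \cite{trw}.

\begin{lemma}\label{cont}
Let $v,w\in C^\infty(\overline B_4)$ be $k$-convex. Suppose that $|\nabla v|,|\nabla w|\le M$ and $|v-w|\le\delta\le1$ on $\mathcal R$. Then
$$|Q(v)-Q(w)|+|P(v)-P(w)|\le C_M\sqrt\delta.$$
\end{lemma}

\begin{proof}
Put $\varphi:=v-w$ and $v^t:=w+t\varphi$. Below, $S_l$ and $S^{ij}_l$ are evaluated at $D^2v^t$, and spatial integrals are over $B_4$. If $\xi\ge0$ is a cut-off function supported in the interior of $\mathcal R$, then
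$$l\int\xi S_l=-\int S_l^{ij}v^t_j\xi_i\le C\int_{\operatorname{supp}\xi}S_{l-1}.$$
By induction, $S_1,\dots,S_k$ and the entries $S^{ij}$ have bounded integrals on compact subsets of the interior of $\mathcal R$. Choosing $\xi=1$ on the support of $\nabla\chi$, we deduce
\begin{equation}\label{cacc}
\int_0^1\!\!\int\xi S^{ij}\varphi_i\varphi_j\,dx\,dt=-\int\xi\varphi\,(S_k[v]-S_k[w])-\int_0^1\!\!\int\varphi S^{ij}\xi_i\varphi_j\,dx\,dt\le C\delta.
\end{equation}
Moreover $\frac d{dt}Q(v^t)=\int\varphi S^{ij}\chi_{ij}=O(\delta)$.

Let $z:=x\cdot\nabla v^t$. Because $n=2k$,
$$S^{ij}z_{ij}=x\cdot\nabla S_k+2kS_k=\operatorname{div}(xS_k).$$
Hence $\int zS^{ij}(\chi\varphi)_{ij}=-\int S_k\,x\cdot\nabla(\chi\varphi)$, and
\begin{align*}
\frac d{dt}P(v^t)&=\int\chi\,(x\cdot\nabla\varphi)S_k+\int\chi zS^{ij}\varphi_{ij}\\
&=-\int\varphi\,(x\cdot\nabla\chi)S_k-\int z\varphi S^{ij}\chi_{ij}-2\int zS^{ij}\chi_i\varphi_j.
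\end{align*}
All three integrands are supported in $\operatorname{supp}\nabla\chi$, where $z$ is bounded. The first two terms are $O(\delta)$. After integration in $t$, the third is $O(\sqrt\delta)$ by \eqref{cacc} and the Cauchy--Schwarz inequality for the matrix $(S^{ij})$.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

Write
$$f_m:=S_k[u_m]=\lambda_mhe^{-u_m},\qquad\qquad\lambda_m=\frac{\rho_m}{\int he^{-u_m}}\le\frac{\rho_m}{\int h}\le C.$$
We pass to subsequences freely. In particular, we assume $f_m\,dx\rightharpoonup\mu$ on $\bO$.

We will use the following barriers. The matrices $D^2w_0$ lie in a compact subset of $\Gamma_k$. So, for a large constant $A$ and all $y\in\pO$, the function
$$b_y(x):=Aw_0(x)-|x-y|^2$$
is $k$-convex and satisfies $S_k[b_y]\ge1$.

\begin{lemma}\label{epsreg}
There is $\e_0>0$ such that $u_m$ is bounded in $C^1$ on compact subsets of $\bO\setminus\cS$, where $\cS:=\{p\in\bO:\mu(\{p\})\ge\e_0\}$.
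\end{lemma}

\begin{proof}
Let $g\ge0$ have mass $\theta>0$, and let $g^*(x):=\sup_tt^{-n}\int_{B_t(x)}g$. From $\int_{B_t(x)}g\le\min\{\theta,t^ng^*(x)\}$ we get
$$Wg\le\theta^{1/k}\Big(C+\frac1n\log^+\frac{g^*}\theta\Big).$$
By the weak $(1,1)$ inequality, $\int(g^*/\theta)^{1/2}\le C$. Hence there is $\e_0>0$ such that $\int e^{2C_0Wg}\le C$ whenever $\theta\le\e_0$.

Let $x\in\bO\setminus\cS$ and choose $s$ with $\mu(\overline B_{3s}(x))<\e_0$. On $B_{2s}(x)$ we have $Wf_m\le W(f_m\mathbf 1_{B_{3s}(x)})+C$. By \eqref{wglob}, $f_m$ is bounded in $L^2(B_{2s}(x))$. A second application of \eqref{wglob} bounds $u_m$ on $B_s(x)$.

Interior gradient bounds now follow from Theorem \ref{t:grad}. Let $y$ vary in a compact subset of $\pO\setminus\cS$. For fixed small $s$ and large $B$, comparison on $\Om\cap B_s(y)$ gives $u_m\ge Bb_y$ there. Thus $|u_m(x)|\le Cd$ near that subset, where $d=\operatorname{dist}(x,\pO)$. Applying Theorem \ref{t:grad} to $z\mapsto d^{-1}u_m(x+\frac d2z)$, we obtain $|\nabla u_m(x)|\le C$.
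\end{proof}

If $\cS=\emptyset$, then $u_m$ is uniformly bounded and $\lambda_m$ stays away from zero. Theorem \ref{t:cns}(ii) then gives the first alternative. From now on we assume that the finite set $\cS$ is not empty.

The use of a Poho\v zaev identity to rule out boundary blow-up is familiar from other operators, see \cite{rw,em}. Here we combine it with the peak functions $e^{tb_p}$.

\begin{lemma}\label{bdry}
$\cS\cap\pO=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{flux} with $l=k$, $\int_{\pO}|\nabla u_m|^k\le C$. Then \eqref{flux} with $l=k-1$ gives $\int S_{k-1}[u_m]\le C$. So the entries $S^{ij}[u_m]$ are bounded in $L^1(\Om)$.

Suppose $p\in\cS\cap\pO$, and rotate the coordinates so that $\nu_n(p)=1$. Let $\xi\ge0$ be a cut-off function which equals $1$ near $p$. Take its support so small that it contains no other point of $\cS$, and that $\nu_n\ge\frac12$ on its intersection with $\pO$. We apply Lemma \ref{poho} with this cut-off and $l=n$. The last integral is bounded, by Lemma \ref{epsreg} and the above. The left-hand side is also bounded, because
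$$\int\xi\,\partial_nu_m\,f_m=\int\frac{\partial_n(\xi h)}h\,f_m-\lambda_m\int_{\pO}\xi h\nu_n.$$
Repeating this at each point of $\cS\cap\pO$ and using Lemma \ref{epsreg} elsewhere, we get
\begin{equation}\label{kplus}
\int_{\pO}|\nabla u_m|^{k+1}\le C.
\end{equation}

For $t>0$ the function $\psi:=e^{tb_p}$ is positive and $k$-convex. It equals $e^{-t|x-p|^2}$ on $\pO$. Integrating by parts twice and using \eqref{garding}, $u_m\le0$ and \eqref{kplus}, we find
$$k\int\psi f_m=\int_{\pO}\psi H_{k-1}|\nabla u_m|^k+\int u_mS^{ij}[u_m]\psi_{ij}\le C\|\psi\|_{L^{k+1}(\pO)}.$$
Letting $m\to\infty$ and then $t\to\infty$ gives $\mu(\{p\})=0$, a contradiction.
\end{proof}

By Lemma \ref{epsreg}, $u_m\to u$ locally uniformly in $\bO\setminus\cS$. Fix $p\in\cS$ and $r_0>0$ with $\overline B_{2r_0}(p)\subset\Om$ containing no other point of $\cS$. For $r\le r_0$ and $x$ near $p$ put
$$M_m(x,r):=\max_{\partial B_r(x)}u_m,\qquad\qquad M(r):=\max_{\partial B_r(p)}u.$$
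By subharmonicity and the maximum principle for the operator \eqref{L} centered at $x$, the function $M_m(x,r)$ is non-decreasing and convex in $\log r$. If $x_m\to p$, then $M_m(x_m,r)\to M(r)$. So $M$ has the same properties, and its slope with respect to $\log r$ decreases to some $\sigma\ge0$ as $r\to0$. In particular,
\begin{equation}\label{upper}
u(x)\le\sigma\log|x-p|+C\qquad\text{near }p.
\end{equation}

\begin{lemma}\label{lambda}
We have $\sigma\ge n$ and $\lambda_m\to0$.
\end{lemma}

\begin{proof}
Let $x_m$ minimize $u_m$ on $\overline B_{r_0}(p)$, and define $\e_m$ by $\e_m^{-n}=\lambda_me^{-u_m(x_m)}$. Since $\mu$ has an atom at $p$, we have $\e_m\to0$. Hence $u_m(x_m)\to-\infty$ and $x_m\to p$.

Let $\sigma'>\sigma$ and choose $r$ with $M(2r)-M(r)<\sigma'\log2$. By convexity, for large $m$ the slope of $M_m(x_m,\cdot)$ with respect to $\log r$ is at most $\sigma'$ on $(0,r]$. Therefore
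$$M_m(x_m,3\e_m)\ge\sigma'\log\e_m-C,\qquad\qquad M_m(x_m,3\e_m)-M_m(x_m,\e_m)\le C.$$
Apply \eqref{wloc} to $u_m-M_m(x_m,3\e_m)$ at $x_m$, with $R=\e_m$. The Wolff potential is bounded because $f_m\le C\e_m^{-n}$ near $p$. We obtain
$$\sigma'\log\e_m-C\le u_m(x_m)=n\log\e_m+\log\lambda_m\le n\log\e_m+C.$$
Thus $\sigma'\ge n$, and so $\sigma\ge n$. By \eqref{upper}, $e^{-u}$ is not integrable. Fatou's lemma gives $\int he^{-u_m}\to\infty$, that is, $\lambda_m\to0$.
\end{proof}

It follows that $f_m\to0$ locally uniformly in $\bO\setminus\cS$, so $\mu$ is supported on $\cS$. The next lemma completes the proof of Theorem \ref{comp}. Its first step is an instance of the strong uniqueness of tangents studied by Harvey and Lawson \cite{hl}; we give a direct argument.

\begin{lemma}
We have $\sigma=n+2$ and $\mu(\{p\})=\rho_*$.
\end{lemma}

\begin{proof}
As $r\to0$, $M(rs)-M(r)\to\sigma\log s$ uniformly for $s\in[\frac18,8]$. Choose $r_m\to0$ so slowly that $v_m(x):=u_m(p+r_mx)-M(r_m)$ satisfies
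\begin{gather*}
\max_{|x|=s}v_m\to\sigma\log s\quad\text{uniformly for }s\in[\tfrac18,8],\\
S_k[v_m]\to0\quad\text{uniformly on }\{\tfrac18\le|x|\le8\},\qquad\qquad\int_{B_1}S_k[v_m]\to\mu(\{p\}).
\end{gather*}
These functions solve $S_k[v_m]=\lambda_m'h_me^{-v_m}$, with $h_m(x):=h(p+r_mx)$ and constants $\lambda_m'>0$.

\emph{Step 1: the limit profile.} For suitable $\delta_m\to0$, the function $\sigma\log|x|+\delta_m-v_m$ is non-negative on $\{\frac18<|x|<8\}$. By \eqref{L} it is a supersolution of the uniformly elliptic operator $L$, and its minimum on $\partial B_1$ tends to zero. By the weak Harnack inequality (\cite{gt}, Theorem 9.22) along chains of balls, $v_m\to\sigma\log|x|$ in measure on compact subsets of this annulus.

The $v_m$ are bounded from above on the annulus, say by $C$. Applying \eqref{wloc} to $v_m-C$ on small balls, we see that they are locally bounded from below as well. Hence $\lambda_m'\to0$, and Theorem \ref{t:grad} bounds $\nabla v_m$ on $\mathcal R$. Consequently $v_m\to\sigma\log|x|$ uniformly on $\mathcal R$.

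\emph{Step 2: the Poho\v zaev relation.} Let $w:=\gamma(\log|x|)$, where $\gamma$ is smooth, convex, non-decreasing, constant near $-\infty$, and $\gamma(t)=\sigma t$ for $t\ge-\log4$. Then $w$ is smooth and $k$-convex. By \eqref{radial},
$$Q(w)=c_k\sigma^k,\qquad\qquad P(w)=\int_0^\sigma s\,d(c_ks^k)=\frac k{k+1}c_k\sigma^{k+1}.$$
On the other hand $Q(v_m)\to\mu(\{p\})$, and integration by parts in the equation gives
$$P(v_m)=\int_{B_2}\big(n\chi+x\cdot\nabla\chi+\chi\,x\cdot\nabla\log h_m\big)S_k[v_m]\to n\,\mu(\{p\}).$$
By Lemma \ref{cont},
$$\mu(\{p\})=c_k\sigma^k,\qquad\qquad n\,\mu(\{p\})=\frac k{k+1}\,c_k\sigma^{k+1}.$$
Since $\sigma>0$, we conclude that $\sigma=\frac{k+1}k\,n=n+2$ and $\mu(\{p\})=c_k(n+2)^k=\rho_*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ahwz} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents, arXiv:2611.38869.
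\bibitem{atw} M. Ahmedou, Z. Tang, H. Wang, Topological degree for singular $N$-mean field equations, arXiv:2610.20281.
\bibitem{bc} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).
\bibitem{be} R. Berman, A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics, Adv. Math. 248 (2013).
\bibitem{bb} R. Berman, B. Berndtsson, Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale'', Ann. Fac. Sci. Toulouse Math. 31 (2022).
\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{cns} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, Acta Math. 155 (1985).
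\bibitem{clmp} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, Comm. Math. Phys. 143 (1992).
\bibitem{cl} C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003).
\bibitem{chenli} W. Chen, C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, J. Geom. Anal. 1 (1991).
\bibitem{cw} K.-S. Chou, X.-J. Wang, A variational theory of the Hessian equation, Comm. Pure Appl. Math. 54 (2001).
\bibitem{dwz} J. Deng, X.-J. Wang, B. Zhou, Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean field equation, arXiv:2611.22876.
\bibitem{djlw} W. Ding, J. Jost, J. Li, G. Wang, Existence results for mean field equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999).
\bibitem{dj} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun. Contemp. Math. 10 (2008).
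\bibitem{dm} Z. Djadli, A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, Ann. of Math. 168 (2008).
\bibitem{do} A. Dold, Homology of symmetric products and other functors of complexes, Ann. of Math. 68 (1958).
\bibitem{em} P. Esposito, F. Morlando, On a quasilinear mean field equation with an exponential nonlinearity, J. Math. Pures Appl. 104 (2015).
\bibitem{gt} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{gu} B. Guan, The Dirichlet problem for a class of fully nonlinear elliptic equations, Comm. Partial Differential Equations 19 (1994).
\bibitem{hl} F. R. Harvey, H. B. Lawson, Tangents to subsolutions: existence and uniqueness, Part I, Ann. Fac. Sci. Toulouse Math. 27 (2018).
\bibitem{ja} J. Jacobsen, Global bifurcation problems associated with $k$-Hessian operators, Topol. Methods Nonlinear Anal. 14 (1999).
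\bibitem{js} J. Jacobsen, K. Schmitt, The Liouville--Bratu--Gelfand problem for radial operators, J. Differential Equations 184 (2002).
\bibitem{kk} S. Kallel, R. Karoui, Symmetric joins and weighted barycenters, Adv. Nonlinear Stud. 11 (2011).
\bibitem{la} D. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, Duke Math. J. 111 (2002).
\bibitem{ls} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994).
\bibitem{ns} K. Nagasaki, T. Suzuki, Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities, Asymptotic Anal. 3 (1990).
\bibitem{pv} N. C. Phuc, I. E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type, Ann. of Math. 168 (2008).
\bibitem{rw} F. Robert, J. Wei, Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition, Indiana Univ. Math. J. 57 (2008).
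\bibitem{ru} Y. A. Rubinstein, Some discretizations of geometric evolution equations and the Ricci iteration on the space of K\"ahler metrics, Adv. Math. 218 (2008).
\bibitem{st} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988).
\bibitem{tw} G.-J. Tian, X.-J. Wang, Moser--Trudinger type inequalities for the Hessian equation, J. Funct. Anal. 259 (2010).
\bibitem{trw} N. S. Trudinger, X.-J. Wang, Hessian measures I, Topol. Methods Nonlinear Anal. 10 (1997); Hessian measures II, Ann. of Math. 150 (1999).
\bibitem{tso} K. Tso, Remarks on critical exponents for Hessian operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
\bibitem{w94} X.-J. Wang, A class of fully nonlinear elliptic equations and related functionals, Indiana Univ. Math. J. 43 (1994).
\bibitem{w09} X.-J. Wang, The $k$-Hessian equation, in: Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009.
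\end{thebibliography}

\end{document}
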